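# Every ∞-topos is represented by a localic ∞-groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every ∞-topos, hypercomplete or not, receives a locally contractible geometric morphism with fully faithful inverse image from a locale. We deduce the Joyal–Tierney theorem for all ∞-topoi. We also present the ∞-category of ∞-topoi as a localization of an ordinary category of localic ∞-groupoids, and we reconstruct every ∞-topos from its models over locales. For ∞-topoi with enough points, topological spaces suffice for the representation and the reconstruction.

## 1. Introduction

Syntax–semantics duality asks whether a geometric theory, or equivalently its classifying topos, can be recovered from its models and their topology.

**Known results for 1-topoi.** Joyal and Tierney [JT] proved that every Grothendieck topos consists of the equivariant sheaves on a localic groupoid. Moerdijk [Moe] showed that topoi form a localization of a category of such groupoids, and Yuksel [Yuk] that locales are dense in topoi. Given enough points, Butz and Moerdijk [BM1] obtained a topological groupoid. Awodey and Forssell [AF, For] turned this into a duality between theories and groupoids of indexed models. Later developments include [Wri, Saa, Ham, GMT]. Cohomologically acyclic covers of 1-topoi by locales and by spaces were constructed in [JM, BM2].

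**Known results for ∞-topoi.** These classify geometric theories whose models are homotopy types. Lurie proved that hypercomplete ∞-topoi admit surjections from Boolean locales, and proved conceptual completeness for bounded coherent ∞-topoi [SAG, §§A.4, A.9]. Reconstruction from points is known under coherence hypotheses, by exodromy [BGH] and by the theorem of Mair and Ye [MY] on Postnikov-complete coherent sheaves.

These methods cannot reach all ∞-topoi. Points, profinite sets and Boolean locales are hypercomplete, so they see only the hypercompletion of the target [HTT, 6.5.2.13]. For example, they do not distinguish the ∞-topos of parametrized spectra [Hoy] from a point.

**New results.** From now on, *category* and *topos* mean ∞-category and ∞-topos. Sheaves take values in the category $\mathcal S$ of ∞-groupoids. We identify a locale $L$ with the topos $\mathrm{Sh}(L)$, which is not hypercompleted.

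A geometric morphism $f:\mathcal Y\to\mathcal X$ is *locally contractible* if $f^*$ has a left adjoint $f_!$ satisfying the projection formula
$$f_!(A\times_{f^*B}f^*B')\xrightarrow{\ \sim\ } f_!A\times_B B'.$$
We call $f$ a **cover** if, in addition, $f^*$ is fully faithful. A cover between locales is an open surjection, since $V\mapsto\tau_{\le-1}f_!V$ is a left adjoint on opens satisfying Frobenius reciprocity.

**Theorem A.** *Every topos $\mathcal X$ admits a cover $\mathrm{Sh}(L)\to\mathcal X$ with $L$ a locale. In particular, $\mathcal X$ is a full subcategory of $\mathrm{Sh}(L)$ closed under limits, colimits and dependent products.*

A **localic ∞-groupoid** is a semi-simplicial locale $G$ whose horn maps $G_n\to G^{\Lambda^n_k}$, for $n\ge1$, are covers. This is a strong form of the Kan condition. Its topos of equivariant sheaves is $\mathrm{Sh}(G)=\lim_n\mathrm{Sh}(G_n)$. A *Morita equivalence* is a map inducing an equivalence of these topoi.

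**Theorem B.**

1. *Every topos is equivalent to $\mathrm{Sh}(G)$ for a localic ∞-groupoid $G$. One can take $G$ to be a simplicial locale.*
2. *The functor $\mathrm{Sh}$ exhibits the ∞-category of topoi as the localization of the ordinary category of localic ∞-groupoids at the Morita equivalences.*

**Theorem C.** *For every topos $\mathcal X$, the canonical functor*
$$\mathcal X\longrightarrow\lim_{\mathrm{Sh}(L)\to\mathcal X}\mathrm{Sh}(L)$$
*is an equivalence. Hence the functor sending $\mathcal X$ to its stack of models $L\mapsto\mathrm{Map}(\mathrm{Sh}(L),\mathcal X)$ is fully faithful.*

Write $\mathrm{Sh}^\wedge(T)$ for the topos of hypersheaves on a topological space $T$.

**Theorem D.** *A topos $\mathcal X$ has enough points if and only if $\mathcal X\simeq\lim_n\mathrm{Sh}^\wedge(G_n)$ for a semi-simplicial topological space $G$ whose horn maps are open surjections. In that case*
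$$\mathcal X\simeq\lim_{\mathrm{Sh}^\wedge(T)\to\mathcal X}\mathrm{Sh}^\wedge(T).$$
*Hence topoi with enough points embed fully faithfully into stacks on topological spaces.*

To my knowledge all four theorems are new. I do not address whether $G$ can be the nerve of an ordinary groupoid.

**The main idea.** The classical argument covers a presheaf topos by a locale and restricts the cover to a subtopos. For ∞-topoi this fails, because a subtopos of a locale need not be a locale. We instead pass to the subtopos by freely adjoining sections. Over a locale this can be done one open set at a time, and each step is pulled back from a presheaf topos along a map of locales. We choose a new cover after each step and pass to the limit.

## 2. Preliminaries

Large categories are handled in a larger universe. We use the following known facts.

**(F1)** [HTT, §§6.1.5, 6.3.2–6.3.4] Topoi admit small limits and colimits. Colimits are computed as limits of categories along inverse images. Cofiltered limits are computed along direct images. Consequently, a cofiltered limit is generated under colimits by inverse images from its stages.

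If $C$ is small with finite limits, morphisms $\mathcal Y\to\mathrm{PSh}(C)$ correspond to left exact functors $C\to\mathcal Y$. Every topos is a subtopos of such a presheaf topos. A subtopos of $\mathcal X$ is the localization at a set $\Sigma$ of maps, and $g:\mathcal Y\to\mathcal X$ factors through it, uniquely, exactly when $g^*$ inverts $\Sigma$. Subtopoi are stable under base change.

**(F2)** [HTT, §6.4.5] The functor $\mathrm{Sh}$ from locales to topoi is a fully faithful right adjoint, so locales are closed under limits. If $O$ is a poset with finite meets, then $\mathrm{PSh}(O)$ is a locale. The Sierpiński locale $\mathbb S$ classifies subterminal objects.

**(F3)** [HTT, §§6.3.5, 7.3.2; HA, Appendix A] Over $\mathcal X$, the slice $\mathcal X_{/E}$ classifies global sections of $E$. For subterminal $V$, the closed complement of $\mathcal X_{/V}$ classifies the condition $V=\varnothing$. The restrictions to these open and closed subtopoi are jointly conservative.

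**(F4)** (Martini–Wolf [MW, §5.3]) Let $f:\mathcal Y\to\mathcal X$ be locally contractible and $g:\mathcal X'\to\mathcal X$ arbitrary. Let $f'$ and $g'$ be the projections from $\mathcal Y\times_{\mathcal X}\mathcal X'$ to $\mathcal X'$ and $\mathcal Y$. Then $f'$ is locally contractible, and the canonical map $f'_!g'^*\to g^*f_!$ is an equivalence.

**(F5)** (Hinich [Hin]) Let $\alpha:\mathcal C\to\mathcal D$ be a functor such that every $[n]\to\mathcal D$ has a weakly contractible category of lifts. Then $\alpha$ is the localization at the maps it inverts. In particular, restriction along $\alpha$ does not change limits of presheaves.

**(F6)** By simplicial approximation, a nonempty category is weakly contractible if every functor to it from a finite poset is null-homotopic on classifying spaces.

A *tower* is an inverse system $(\mathcal Y_\alpha)_{\alpha\le\lambda}$ indexed by ordinals, with $\mathcal Y_\beta=\lim_{\alpha<\beta}\mathcal Y_\alpha$ at limit ordinals. A class of morphisms is *closed under towers* if it contains $\mathcal Y_\lambda\to\mathcal Y_0$ whenever it contains every $\mathcal Y_{\alpha+1}\to\mathcal Y_\alpha$.

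**Lemma 2.1.** *Covers are closed under composition, base change and towers.*

*Proof.* Composition is immediate. If $f$ is locally contractible, then $f_!f^*B\simeq f_!1\times B$, so $f$ is a cover exactly when $f_!1\simeq1$. Base change therefore follows from (F4).

For towers, induction reduces us to the case where $\lambda$ is a limit and all transition maps below $\lambda$ are covers. Write $f_\beta:\mathcal Y_\beta\to\mathcal Y_0$ and $p_\beta:\mathcal Y_\lambda\to\mathcal Y_\beta$. By (F1), $\mathcal Y_\lambda$ is the category of cartesian sections of the fibration with fibres $\mathcal Y_\beta$, $\beta<\lambda$.

For $F\in\mathcal Y_0$, the cocartesian section $\beta\mapsto f_\beta^*F$ is cartesian, because the units of the transition maps are invertible. Maps from it to any section $F'$ are the maps $F\to F'_0$. So this section is $p_0^*F$, and
$$p_{\beta*}p_0^*\simeq f_\beta^*.$$
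Thus $p_0^*$ is fully faithful, and likewise every $p_\beta^*$. The formula also shows that $p_0^*$ preserves limits. It therefore has a left adjoint $p_{0!}$, and $p_{0!}p_\beta^*\simeq f_{\beta!}$.

For $A=p_\beta^*A'$, the projection formula for $p_0$ reduces to that for $f_\beta$. Both sides preserve colimits in $A$, and these objects generate. ∎

**Lemma 2.2.** *Let $f:\mathcal Y\to\mathcal X$ be a cover and let $F\in\mathcal Y$. If $p_1^*F\simeq p_2^*F$ in $\mathcal Y\times_{\mathcal X}\mathcal Y$, then $F$ lies in the essential image of $f^*$.*

*Proof.* Since $p_1$ is a cover, (F4) gives $F\simeq p_{1!}p_1^*F\simeq p_{1!}p_2^*F\simeq f^*f_!F$. ∎

## 3. Covering presheaf topoi

This section refines the Diaconescu cover, using Grothendieck's idea of a smooth functor (see [Cis, §4.4]).

Let $\pi:Q\to C$ be a functor from a poset, and let $c\in C$. Write $c\downarrow Q$ for the category of pairs $(q,\ c\to\pi q)$. Let $Q_c$ be the full subcategory where $c\to\pi q$ is invertible.

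For a finite poset $J$, let $\mathrm{sd}\,J$ be its poset of nonempty chains, ordered by inclusion. The map $\max:\mathrm{sd}\,J\to J$ is a weak homotopy equivalence.

Say that $\pi$ **lifts at $c$** if, for every finite poset $J$ and every $w:J\to c\downarrow Q$, there are a functor $v:\mathrm{sd}\,J\to Q_c$ and a natural transformation $v\to w\circ\max$.

**Lemma 3.1.** *If $\pi$ lifts at $c$, then $(Q_c)_{/z}$ is weakly contractible for every $z\in c\downarrow Q$.*

*Proof.* A functor $k:J\to(Q_c)_{/z}$ from a finite poset gives $w:J^\triangleright\to c\downarrow Q$ with cone point $z$. Choose $v\to w\circ\max$. Composing with the maps to $z$ makes $v$ a functor $\mathrm{sd}(J^\triangleright)\to(Q_c)_{/z}$. Its domain is weakly contractible, and its restriction to $\mathrm{sd}\,J$ maps naturally to $k\circ\max$. Hence $k$ is null-homotopic. The case $J=\varnothing$ gives nonemptiness, so (F6) applies. ∎

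**Lemma 3.2.** *Suppose $Q$ and $C$ are small and have terminal objects, which $\pi$ preserves. If $\pi$ lifts at every object, then restriction along $\pi$ is the inverse image of a cover $f:\mathrm{PSh}(Q)\to\mathrm{PSh}(C)$.*

*Proof.* The functor $f_!$ is left Kan extension. By Lemma 3.1 and the cofinality criterion [HTT, 4.1.3.1],
$$(f_!A)(c)=\operatorname*{colim}_{(c\downarrow Q)^{op}}A\simeq\operatorname*{colim}_{Q_c^{op}}A.$$
On $Q_c$, the presheaf $f^*B$ is constant with value $B(c)$. The projection formula therefore follows from universality of colimits in $\mathcal S$. Finally, $f_!1\simeq1$ because $\pi$ preserves the terminal object. ∎

We enlarge $Q$ by the following **attachment**. Suppose given a poset $K$, a monotone map $u:K\to Q$, a functor $\varphi:K\to C$ and a transformation $\eta:\varphi\to\pi u$. Order $Q'=K\sqcup Q$ by keeping the two given orders and declaring $k<q$ when $u(k)\le q$.

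This is the cocartesian fibration over $[1]$ classified by $u$. It is therefore the pushout $(K\times[1])\sqcup_{K\times\{1\}}Q$ of categories [HTT, §3.2.2]. So $\pi$ extends to $Q'$, restricting to $\varphi$ on $K$ and sending the transformation $k<u(k)$ to $\eta$.

Presheaves on a poset need not form a locale [Aok, Appendix A]. The subdivision is what avoids this problem in the next proof.

**Proposition 3.3.** *If $C$ is small and has a terminal object, then $\mathrm{PSh}(C)$ has a cover by a locale.*

*Proof.* Let $Q_0=\{\top\}$ map to the terminal object. Given $\pi:Q_n\to C$, choose representatives of all triples $(J,c,w)$, where $J$ is a finite poset and $w:J\to c\downarrow Q_n$. Let $u_w:J\to Q_n$ underlie $w$.

Form $Q_{n+1}$ by attaching $K=\coprod\mathrm{sd}\,J$. On each summand, $u=u_w\circ\max$, the functor $\varphi$ is constant at $c$, and $\eta$ is given by $w\circ\max$. Put $Q=\bigcup_nQ_n$. Every finite diagram lies in some stage, so $\pi$ lifts at every object. By Lemma 3.2, it remains to show that $\mathrm{PSh}(Q)$ is a locale.

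We show inductively that two elements of $Q_{n+1}$ with a common lower bound have a meet.

- Two chains in $K$ with a common lower bound have their intersection as meet.
- The common lower bounds of a chain $\sigma$ and an element $q\in Q_n$ are the nonempty subsets of $\{j\in\sigma:u_w(j)\le q\}$.
- If $q,q'\in Q_n$ have a lower bound in $Q_{n+1}$, they have one in $Q_n$. Their meet in $Q_n$ remains their meet in $Q_{n+1}$.

It follows that the poset $Q_\bot$ obtained by adjoining a bottom element has finite meets. Now $\mathrm{PSh}(Q)$ is the closed complement of the representable $\bot$ in the locale $\mathrm{PSh}(Q_\bot)$. It is thus a pullback of the closed point of $\mathbb S$, and is a locale by (F2). ∎

## 4. Proof of Theorem A

Call $\mathcal Y\to\mathcal X$ **resolvable** if, for every morphism $M\to\mathcal X$ from a locale, the topos $M\times_{\mathcal X}\mathcal Y$ has a cover by a locale.

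**Lemma 4.1.** *Resolvable morphisms are closed under base change, composition, towers, and small products over a fixed base.*

*Proof.* Base change is clear. Composites are finite towers, and a product is the limit of the tower of its well-ordered partial products.

Consider a tower with resolvable steps. After base change, assume that $\mathcal Y_0=L_0$ is a locale. Construct a tower of locales $L_\alpha$ over $\mathcal Y_\alpha$ by choosing covers
$$L_{\alpha+1}\to L_\alpha\times_{\mathcal Y_\alpha}\mathcal Y_{\alpha+1}$$
and taking limits at limit ordinals. The topoi $L_\alpha\times_{\mathcal Y_\alpha}\mathcal Y_\lambda$ form a tower whose steps are base changes of these covers. Its composite $L_\lambda\to\mathcal Y_\lambda$ is a cover by Lemma 2.1. ∎

We need two classifying topoi over a topos $\mathcal X$. They are specified by the lifts of an arbitrary $g:\mathcal Y\to\mathcal X$.

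- For a map $e:E\to B$, the lifts to $\mathrm{Sec}_{\mathcal X}(e)$ are the sections of $g^*e$.
- For an object $E$, the lifts to $\mathrm{Par}_{\mathcal X}(E)$ are the *partial sections*: pairs of a subterminal $V\in\mathcal Y$ and a map $V\to g^*E$.

Both exist. By (F1), diagrams of a small shape $K$ are classified by the topos $\mathcal F(K)$ of presheaves on the free finite-limit completion of $K$. Take
$$\mathrm{Sec}_{\mathcal X}(e)=\mathcal X\times_{\mathcal F(\Lambda^2_2)}\mathcal F(\Delta^2),\qquad \mathrm{Par}_{\mathcal X}(E)=(\mathbb S\times\mathcal X)\times_{\mathcal F(\partial\Delta^1)}\mathcal F(\Delta^1),$$
using the diagrams $(\mathrm{id}_B,e)$ and $(V,E)$. Both constructions commute with base change.

**Lemma 4.2.** *Let $\mathcal P=\mathrm{PSh}(O)$, where $O$ is small with a terminal object, and let $E\in\mathcal P$. Then $\mathcal Z=\mathrm{Par}_{\mathcal P}(E)$ is the presheaf topos of a small category with a terminal object.*

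*Proof.* Let $q:\mathcal Z\to\mathcal P$ be the projection and $V\to q^*E$ the universal partial section. By (F3), the open subtopos $V=1$ is $j:\mathcal P_{/E}\to\mathcal Z$. Its closed complement $V=\varnothing$ is a section $i:\mathcal P\to\mathcal Z$ of $q$.

We claim that $q^*$ is left adjoint to $i^*$. Regard $\mathrm{Fun}([1],\mathcal Z)$ as a topos over $\mathcal P$ through constant diagrams. Its subterminal object $(\varnothing\to V)$ maps to the constant diagram on $q^*E$. This partial section is classified by an inverse image functor $\mathcal Z\to\mathrm{Fun}([1],\mathcal Z)$ under $\mathcal P$. The two evaluations classify the empty and the universal partial section. So this functor is a natural transformation
$$\varepsilon:q^*i^*\to\mathrm{id}.$$

The transformation $\varepsilon q^*$ is invertible because the functor lies under $\mathcal P$. The transformation $i^*\varepsilon$ is invertible because, viewed as a functor $\mathcal Z\to\mathrm{Fun}([1],\mathcal P)$, it classifies the empty partial section, as does the identity transformation of $i^*$.

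Together with $\mathrm{id}\simeq i^*q^*$, the transformation $\varepsilon$ gives maps in both directions between $\mathrm{Map}(q^*A,B)$ and $\mathrm{Map}(A,i^*B)$. Their composites are precomposition and postcomposition with equivalences. This proves the claim.

Hence $(j^*,i^*):\mathcal Z\to\mathrm{PSh}(O_{/E})\times\mathrm{PSh}(O)$ preserves all limits and colimits. It is conservative by (F3). Composing with evaluations gives a small, jointly conservative family of functors $\mathcal Z\to\mathcal S$ preserving limits and colimits.

The objects corepresenting these functors are completely compact and generate $\mathcal Z$. So $\mathcal Z$ is the presheaf topos on the full subcategory they span [HTT, 5.1.6.11]. That subcategory contains $q^*1=1$. ∎

**Lemma 4.3.** *If $e:E\to U$ is a map in a topos $\mathcal Y$ with $U$ subterminal, then $\mathrm{Sec}_{\mathcal Y}(e)\to\mathcal Y$ is resolvable.*

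*Proof.* After base change, assume $\mathcal Y=\mathrm{Sh}(M)$. Let $O$ be the frame of $M$, put $\mathcal P=\mathrm{PSh}(O)$, and regard $E$ as a presheaf. A section of $e$ is a partial section of $E$ with domain $U$. Hence
$$\mathrm{Sec}_{\mathcal Y}(e)\simeq\mathrm{Par}_{\mathcal P}(E)\times_{\mathbb S\times\mathcal P}\mathrm{Sh}(M),$$
where $\mathrm{Sh}(M)\to\mathbb S$ classifies $U$.

Lemma 4.2 and Proposition 3.3 give a cover $N\to\mathrm{Par}_{\mathcal P}(E)$ by a locale. Its base change $N\times_{\mathbb S\times\mathcal P}\mathrm{Sh}(M)$ covers $\mathrm{Sec}_{\mathcal Y}(e)$. This base change is a limit of locales, hence a locale. ∎

**Lemma 4.4.** *Let $L$ be a locale and $B\in\mathrm{Sh}(L)$. For every $g:\mathcal Y\to\mathrm{Sh}(L)$ and every $e:E\to g^*B$, the morphism $\mathrm{Sec}_{\mathcal Y}(e)\to\mathcal Y$ is resolvable.*

*Proof.* By Lemma 4.3, the class of objects $B$ with this property contains the subterminals. These generate $\mathrm{Sh}(L)$ under colimits, so it suffices to prove closure under coproducts and pushouts. Write $e_i:E_i\to g^*B_i$ for the restrictions of $e$.

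If $B=\coprod_i B_i$, then $\mathrm{Sec}(e)$ is the product over $\mathcal Y$ of the $\mathrm{Sec}(e_i)$. Lemma 4.1 applies.

Suppose $B=B_1\sqcup_{B_0}B_2$. Then $\mathcal W=\mathrm{Sec}(e_1)\times_{\mathcal Y}\mathrm{Sec}(e_2)$ is resolvable over $\mathcal Y$. Suppress inverse images from the notation. In $\mathcal W$, the universal sections restrict to two sections $s_1,s_2$ of $e_0$. Let $d:D\to B_0$ be the pullback of the diagonal $E_0\to E_0\times_{B_0}E_0$ along $(s_1,s_2)$.

A section of $e$ consists of sections of $e_1$ and $e_2$ and a homotopy between their restrictions. Therefore $\mathrm{Sec}_{\mathcal Y}(e)\simeq\mathrm{Sec}_{\mathcal W}(d)$. This is resolvable over $\mathcal W$ by the hypothesis on $B_0$, and hence over $\mathcal Y$. ∎

**Proposition 4.5.** *Every subtopos of a locale $L$ has a cover by a locale.*

*Proof.* Let $h:A\to B$ be a map in $\mathrm{Sh}(L)$. Put $\mathcal W=\mathrm{Sec}(h)$, with universal section $s:B\to A$, and put $\mathcal W_h=\mathrm{Sec}_{\mathcal W}(s)$. By two applications of Lemma 4.4, $\mathcal W_h\to L$ is resolvable.

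A lift of $g:\mathcal Y\to L$ to $\mathcal W_h$ is a section $s$ of $g^*h$ together with a section of $s$. If these exist, then $s$ has both a left and a right inverse, so $g^*h$ is invertible. Conversely, if $g^*h$ is invertible, the space of these data is contractible. Thus $\mathcal W_h$ classifies the condition that $h$ be invertible.

By (F1), every subtopos of $L$ is a product over $L$ of a set of topoi $\mathcal W_h$. Its inclusion is resolvable by Lemma 4.1. Apply the definition of resolvability to the identity of $L$. ∎

**Proof of Theorem A.** Embed $\mathcal X$ in $\mathrm{PSh}(C)$ as in (F1), and choose a cover $M\to\mathrm{PSh}(C)$ by Proposition 3.3. Then $M\times_{\mathrm{PSh}(C)}\mathcal X$ covers $\mathcal X$ and is a subtopos of $M$. Proposition 4.5 covers it by a locale. The last assertion of the theorem holds because the projection formula is, by adjunction, the preservation of dependent products. ∎

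## 5. Groupoids and reconstruction

We use the method of hypercoverings, in a form that also applies in §6.

A **covering context** consists of a category $\mathcal T$ with finite limits, a functor $X\mapsto|X|$ to topoi, a full subcategory $\mathcal A$ closed under finite limits, and a class of *covers*. This class contains the equivalences and is closed under composition and base change. We require:

- **(C1)** Covers induce fully faithful inverse images.
- **(C2)** If $Y\to X$ is a cover and $F\in|Y|$ has equivalent inverse images along the two projections from $Y\times_XY$, then $F$ comes from $|X|$.
- **(C3)** Every object has a cover by an object of $\mathcal A$.

Topoi and locales form a covering context by §2 and Theorem A.

For a semi-simplicial object $Z$ and a finite semi-simplicial set $K$, let $Z^K$ be the limit of $Z$ over the simplices of $K$. Put $\mathrm{Sh}(Z)=\lim_n|Z_n|$. Call $Z$ *Kan* if its horn maps are covers. A constant object $X$ is Kan and satisfies $\mathrm{Sh}(X)=|X|$, because horns and the category $\Delta_{\rm inj}$ are weakly contractible.

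Call $A\to Z$ a *hypercover* if all the maps
$$A_n\to Z_n\times_{Z^{\partial\Delta^n}}A^{\partial\Delta^n}\qquad(n\ge0)$$
are covers. Hypercovers are closed under composition and base change. Applying (C3) degree by degree shows that every $Z$ has a hypercover with all terms in $\mathcal A$.

**Lemma 5.1.** *If $Z$ is Kan and $A\to Z$ is a hypercover, then $A$ is Kan and $\mathrm{Sh}(Z)\to\mathrm{Sh}(A)$ is an equivalence.*

*Proof.* Attaching one simplex at a time shows that $A^{K'}\to Z^{K'}\times_{Z^K}A^K$ is a cover for finite $K\subseteq K'$. Horn inclusions show that $A$ is Kan. The inclusions $\varnothing\subseteq\Delta^n$ show that each $A_n\to Z_n$ is a cover.

By (C1), $\mathrm{Sh}(Z)\to\mathrm{Sh}(A)$ is fully faithful. Its image consists of the families $(F_n)$ in which each $F_n$ comes from $|Z_n|$. Each $F_n$ is an inverse image of $F_0$, so it suffices to show that $F_0$ always descends.

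Put $N=A_0\times_{Z_0}Z_1\times_{Z_0}A_0$, with outer projections $a,b$. Since $A_1\to N$ is a cover, (C1) gives $a^*F_0\simeq b^*F_0$. Put
$$W=A_0\times_{Z_0}A_0,\qquad N'=W\times_{Z_0}Z_1\times_{Z_0}A_0.$$
The two projections $N'\to N$ have the same composite with $b$. Hence $p_1^*F_0$ and $p_2^*F_0$ on $W$ become equivalent on $N'$. Since $Z$ is Kan, $N'\to W$ is a cover, so they are already equivalent on $W$. Now apply (C2). ∎

**Lemma 5.2.** *Let $Z:[n]\to\mathcal T$, and let $\mathcal R$ be a full subcategory of $\mathrm{Fun}([n],\mathcal A)_{/Z}$. Suppose $\mathcal R$ contains every $\mathcal A$-valued objectwise cover of $Z$, and every such cover of a member of $\mathcal R$. Then $\mathcal R$ is weakly contractible. The same holds for semi-simplicial objects and hypercovers.*

*Proof.* First we show that every diagram $Y$ indexed by a finite poset has an objectwise cover by a diagram $A$ in $\mathcal A$. Working down from the maximal elements, choose covers
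$$A_j\to Y_j\times_{\lim_{k>j}Y_k}\lim_{k>j}A_k.$$
Adding one minimal element at a time shows that $\lim_SA\to\lim_SY$ is a cover for every upward closed subset $S$. Hence each $A_j\to Y_j$ is a cover.

In particular, $\mathcal R$ is nonempty. A functor $k:J\to\mathcal R$ from a finite poset is a diagram on $[n]\times J^\triangleright$ with $Z$ at the cone point. Covering this diagram gives a functor $J^\triangleright\to\mathcal R$ whose restriction to $J$ maps naturally to $k$. So $k$ is null-homotopic, and (F6) applies.

We used only finite limits, (C3), and closure under composition and base change. These also hold for semi-simplicial objects and hypercovers. ∎

**Proposition 5.3.** *For every $X\in\mathcal T$, the functor $|X|\to\Phi:=\lim_{A\in(\mathcal A_{/X})^{op}}|A|$ is an equivalence.*

*Proof.* Fix a cover $L\to X$ with $L\in\mathcal A$. Let $\mathcal E$ be the category of pairs consisting of $A\in\mathcal A_{/X}$ and a cover $A'\to A\times_XL$ with $A'\in\mathcal A$. Its morphisms are compatible pairs of maps. Let $\alpha,\beta:\mathcal E\to\mathcal A_{/X}$ send such a pair to $A$ and to $A'$. Lemma 5.2 shows that $\alpha$ satisfies the hypothesis of (F5). Fix also an object $(L,\ L'\to L\times_XL)$ of $\mathcal E$.

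For $F,F'\in\Phi$, the presheaf $H(A)=\mathrm{Map}(F_A,F'_A)$ inverts covers by (C1). The transformation $\beta\to\mathrm{const}_L$ and evaluation at the fixed object give maps
$$\lim H\longrightarrow H(L)\longrightarrow\lim H\beta\longrightarrow H(L').$$
The composite of the first two is $\lim H\simeq\lim H\alpha\to\lim H\beta$. This is an equivalence because $\beta\to\alpha$ consists of covers. The composite of the last two is an equivalence because it is induced by a cover $L'\to L$. By two-out-of-six, all three maps are equivalences.

Since $\lim H=\mathrm{Map}_\Phi(F,F')$, evaluation $\Phi\to|L|$ is fully faithful. The two inverse images of $F_L$ on $L'$ are both equivalent to $F_{L'}$. By (C1) and (C2), $F_L$ comes from $|X|$. So $\Phi$ and $|X|$ are the same full subcategory of $|L|$. ∎

**Proof of Theorem B.** For (1), choose a hypercover $L_\bullet\to\mathcal X$ by locales and apply Lemma 5.1.

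To obtain degeneracies, form the limits $L^K$ in topoi over $\mathcal X$, for arbitrary semi-simplicial sets $K$. By Lemma 2.1, inclusions $K\subseteq K'$ induce covers. If $K$ is weakly contractible, $L^K$ is also the limit in topoi, and so is a locale.

The forgetful functor $U$ from simplicial to semi-simplicial objects in $\mathcal S$ preserves colimits and monomorphisms. It also preserves geometric realizations [HTT, 6.5.3.7]. Thus $G_n=L^{U\Delta^n}$ defines a simplicial locale over $\mathcal X$, with matching maps $L^{U\Delta^n}\to L^{U\partial\Delta^n}$. These are covers, so Lemma 5.1 applies to $G\to\mathcal X$.

For (2), recall from (F1) that $\mathrm{Sh}(G)$ is the colimit of $G$ in topoi. A lift of an $[n]$-diagram $Z$ of topoi is therefore an $[n]$-diagram $G$ of localic ∞-groupoids with a map to $Z$ inducing $\mathrm{Sh}(G)\simeq Z$. By Lemma 5.1, the category of lifts satisfies the semi-simplicial hypothesis of Lemma 5.2. Now apply (F5). ∎

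**Proof of Theorem C.** The equivalence is Proposition 5.3. A functor from a topos $\mathcal Y$ into this limit preserves colimits and finite limits exactly when its components do. Hence
$$\mathrm{Map}(\mathcal X,\mathcal Y)\simeq\lim_{L\to\mathcal X}\mathrm{Map}(L,\mathcal Y).$$
The right side is the space of maps between the two stacks of models. ∎

## 6. Topoi with enough points

To work with topological spaces we keep track of a chosen family of points, as in Garner's ionads [Gar].

A *marked topos* $(\mathcal X,P)$ is a topos with a small ∞-groupoid $P$ and a map $P\to\mathrm{Map}(\mathcal S,\mathcal X)$. Limits of marked topoi are computed componentwise. A *$P$-equivalence* is a map inverted by $x^*$ for every $x\in P$. Localizing at these maps gives the smallest subtopos $\mathcal X_P$ containing the points $P$.

Call $(\mathcal X,P)$ *reduced* if $\mathcal X_P=\mathcal X$. The reduction $(\mathcal X_P,P)$ is right adjoint to the inclusion of the category $\mathcal T$ of reduced marked topoi. Hence $\mathcal T$ has finite limits.

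A topological space $T$ gives the reduced marked topos $(\mathrm{Sh}^\wedge(T),T)=(\mathrm{Sh}(T)_T,T)$, where the marking is the underlying set. By (F2), morphisms to it from a reduced $(\mathcal X,P)$ are the continuous maps $\pi_0P\to T$. Here $\pi_0P$ is topologized by the subterminals of $\mathcal X$. So topological spaces form a full reflective subcategory $\mathcal A\subseteq\mathcal T$.

Let $f:(\mathcal Y,R)\to(\mathcal X,P)$ be a morphism and let $x\in P$. Write $f_x:\mathcal Y_x\to\mathcal S$ for the base change along $x$. It is marked by the fibre $R_x$. Call $f$ a **marked cover** if it is a cover of topoi and every $f_{x!}$ inverts the $R_x$-equivalences. The second condition says that the constant objects of $\mathcal Y_x$ lie in $(\mathcal Y_x)_{R_x}$.

**Lemma 6.1.** *Marked covers in $\mathcal T$ are closed under composition and base change, and satisfy (C1) and (C2). Between topological spaces they are open surjections.*

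*Proof.* First allow arbitrary marked topoi. Base change preserves marked covers because it does not change the fibres. By (F4), a marked cover $f$ has the following property:

$(*)$ $f_!$ sends $R$-equivalences to $P$-equivalences.

Applying $(*)$ to the fibres over each marked point of the base proves closure under composition.

Now suppose $(\mathcal X,P)$ is reduced. By $(*)$, $f_!$ inverts $R$-equivalences, so $f^*$ lands in $\mathcal Y_R$. This full subcategory is closed under limits, so restricting $f_!$ shows that $\mathcal Y_R\to\mathcal X$ is a cover.

The fibre of this cover at $x$ is a subtopos of $\mathcal Y_x$ containing $R_x$, and hence containing $(\mathcal Y_x)_{R_x}$. It therefore has the same constant objects as $\mathcal Y_x$, and they are local for $R_x$-equivalences. So the reduction of $f$ is a marked cover. This proves closure under base change in $\mathcal T$.

Condition (C1) is clear. For (C2), the preceding argument shows that $p_1^*F$ and $p_2^*F$ already lie in the reduction of $\mathcal Y\times_{\mathcal X}\mathcal Y$. An equivalence there is thus an equivalence in $\mathcal Y\times_{\mathcal X}\mathcal Y$, and Lemma 2.2 applies.

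Finally, let $f:T'\to T$ be a marked cover of spaces and let $V\subseteq T'$ be open. If $x\in f(V)$, then $x^*f_!V$ is nonempty. Otherwise $\varnothing\to V$ is an equivalence at all points over $x$, so $x^*f_!V$ is empty. Thus $f(V)$ is the support of $f_!V$, which is open. Taking $V=T'$ gives surjectivity. ∎

**Proposition 6.2.** *Every reduced $(\mathcal X,P)$ has a marked cover by a topological space.*

*Proof.* Embed $\mathcal X$ in $\mathrm{PSh}(C)$, where $C$ has finite limits. Each $x\in P$ determines an object of $\mathrm{Pro}(C)$. For a poset $Q$, the objects of $\mathrm{Pro}(Q)$ are its filters. A filter $\mathfrak F$ defines the point $A\mapsto\operatorname{colim}_{q\in\mathfrak F}A(q)$ of $\mathrm{PSh}(Q)$. Given $\pi:Q\to C$, this point lies over $\pi\mathfrak F\in\mathrm{Pro}(C)$.

*Step 1: the poset.* Start with $Q_0=\{\top\}$ over the terminal object. At stage $n$, consider representatives of all diagrams $w:J\to x\downarrow\mathrm{Pro}(Q_n)$, where $J$ is a finite poset and $x$ belongs to $C$ or to $P$.

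Each $w$ has a level representation. That is, it is the limit over a cofiltered poset $I$ of data
$$u:J\times I\to Q_n,\qquad\varphi:I\to C,\qquad\eta:\varphi\circ\mathrm{pr}_I\to\pi u.$$

To see this, let $M\to[1]$ be the cartesian fibration classified by $\pi$. It has fibres $C$ and $Q_n$, with $\mathrm{Map}_M(c,q)=\mathrm{Map}_C(c,\pi q)$. Then $w$ is a diagram $J^\triangleleft\to\mathrm{Pro}(M)$, and
$$\mathrm{Fun}(J^\triangleleft,\mathrm{Pro}(M))\simeq\mathrm{Pro}(\mathrm{Fun}(J^\triangleleft,M))$$
by [HTT, 5.3.5.15]. Projecting to $[1]$ shows that the levels indexed by $J$ lie in $Q_n$, and that those at the cone point eventually lie in $C$. This gives the level representation. When $x\in C$ and $w$ takes values in $x\downarrow Q_n$, take $I$ to be a point.

Form $Q_{n+1}$ by attaching all the posets $J\times I$ as in §3. Put $Q=\bigcup Q_n$ and $\widehat Q=\bigcup\mathrm{Pro}(Q_n)$. The filters generated by the sets $\{j\}\times I$ form a diagram over $x$ mapping to $w$. Hence $\widehat Q\to\mathrm{Pro}(C)$ lifts at every $x\in P$, and $Q\to C$ lifts at every $c\in C$. By Lemma 3.2,
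$$f:\mathcal Y=\mathrm{PSh}(Q)\to\mathrm{PSh}(C)$$
is a cover.

Let $T$ be a set of representatives of the triples $(x\in P,\ \mathfrak F\in\widehat Q,\ x\simeq\pi\mathfrak F)$. These play the role of the indexed models of [BM1, For]. We show that $(\mathcal Y,T)\to(\mathrm{PSh}(C),P)$ is a marked cover. Fix $x\in P$, and let $g:\mathcal Y_x\to\mathcal Y$ be the projection.

*Step 2: generators of the fibre.* We claim that $\mathcal Y_x$ is generated under colimits by fibres of maps from objects $g^*A$ to constant objects.

The point $x$ factors through the cofiltered limit
$$\lim_{(c,a)\in x\downarrow C}\mathrm{PSh}(C)_{/c}\simeq\mathrm{PSh}(C_x),\qquad C_x=\operatorname{colim}C_{/c}.$$
The corresponding left exact functor on $C_x$ sends $d\to c$ to the fibre of $\mathrm{Map}(x,d)\to\mathrm{Map}(x,c)$ over $a$. This fibre is
$$\operatorname*{colim}_{(c',a')\to(c,a)}\mathrm{Map}_{/c}(c',d)\simeq\mathrm{Map}_{C_x}(1,d).$$
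So the inverse image of $\mathcal S\to\mathrm{PSh}(C_x)$ is evaluation at the terminal object, and its right adjoint is fully faithful.

By base change, $\mathcal Y_x$ is a subtopos of $\lim\mathcal Y_{/f^*c}$. By (F1), it is generated by the inverse images of the objects $A\to f^*c$. These are the fibres of $g^*A\to f_x^*\mathrm{Map}(x,c)$ over $a$, as claimed.

*Step 3: computing $f_{x!}$ from stalks.* Put $D=\widehat Q_x$. Taking stalks at filters defines a geometric morphism $\mathrm{PSh}(D)\to\mathcal Y$ whose composite with $f$ is constant at $x$. It induces $h:\mathrm{PSh}(D)\to\mathcal Y_x$. The unit $F\to f_x^*f_{x!}F$ gives a natural map
$$\theta_F:\operatorname*{colim}_{D^{op}}h^*F\longrightarrow f_{x!}F.$$
Both sides preserve colimits in $F$.

Suppose $F=g^*q$ for a representable $q$. By (F4), the target of $\theta_F$ is $\mathrm{Map}(x,\pi q)$. The fibre of $\theta_F$ over $a$ is the classifying space of $D_{/(q,a)}$, which is contractible by Lemma 3.1. Hence $\theta_{g^*A}$ is invertible for every $A$.

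Both sides of $\theta$ commute with taking fibres of a map to a constant object. On the left this is universality of colimits, and on the right it is the projection formula. By Step 2, $\theta$ is invertible everywhere.

Every object of $D$ is represented in $T_x$. So $h^*$ inverts $T_x$-equivalences, and therefore so does $f_{x!}$.

*Step 4: the space.* Pull back to $(\mathcal X,P)$ and reduce. By the proof of Lemma 6.1, this gives a marked cover $(\mathcal Y_T,T)\to(\mathcal X,P)$.

Let $O$ be the poset of downsets of $Q$. Right Kan extension along $Q\subseteq O$ embeds $\mathcal Y$ in the locale $\mathrm{PSh}(O)$. Give $T$ the topology induced from this locale. Then $\mathrm{Sh}(T)$ is also a subtopos of $\mathrm{PSh}(O)$. Both subtopoi contain the points $T$, so they have the same reduction. Hence $\mathcal Y_T\simeq\mathrm{Sh}(T)_T=\mathrm{Sh}^\wedge(T)$. ∎

**Proof of Theorem D.** The topos $\lim_n\mathrm{Sh}^\wedge(G_n)$ has enough points, because restriction to $G_0$ is conservative.

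Conversely, suppose $\mathcal X$ has enough points. For each proper subobject of each object in a small generating family, choose a point detecting that it is proper. The resulting set of points detects effective epimorphisms. Suppose these points invert a map. Then the map and all its iterated diagonals are effective epimorphisms, so it is ∞-connected. It is then inverted by every point, and so is invertible. Thus $\mathcal X$ has a reduced marking $P$.

By Lemma 6.1 and Proposition 6.2, reduced marked topoi and topological spaces form a covering context. Choose a hypercover $G\to(\mathcal X,P)$ by spaces. Lemma 5.1 gives $\mathcal X\simeq\lim_n\mathrm{Sh}^\wedge(G_n)$ and shows that the horn maps are marked covers, hence open surjections.

Finally, let $P$ range over the small, jointly conservative unions of components of $\mathrm{Map}(\mathcal S,\mathcal X)$. The category of all morphisms $\mathrm{Sh}^\wedge(T)\to\mathcal X$ is the filtered union of the categories $\mathcal A_{/(\mathcal X,P)}$. By Proposition 5.3, the limit over each of these is canonically $\mathcal X$. Hence so is the limit over their union. Full faithfulness follows as in Theorem C. ∎

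## References

- [AF] S. Awodey, H. Forssell, *First-order logical duality*, Ann. Pure Appl. Logic 164 (2013).
- [Aok] K. Aoki, *Tensor triangular geometry of filtered objects and sheaves*, Math. Z. 303 (2023).
- [BGH] C. Barwick, S. Glasman, P. Haine, *Exodromy*, arXiv:1807.03281.
- [BM1] C. Butz, I. Moerdijk, *Representing topoi by topological groupoids*, J. Pure Appl. Algebra 130 (1998).
- [BM2] C. Butz, I. Moerdijk, *Topological representation of sheaf cohomology of sites*, Compositio Math. 118 (1999).
- [Cis] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge, 2019.
- [For] H. Forssell, *Topological representation of geometric theories*, arXiv:1109.0699.
- [Gar] R. Garner, *Ionads*, J. Pure Appl. Algebra 216 (2012).
- [GMT] S. van Gool, J. Marquès, U. Tarantino, *Toposes with enough points as categories of étale spaces*, arXiv:2508.09604.
- [HA] J. Lurie, *Higher Algebra*, 2017.
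- [Ham] A. Hamad, *Generalised ultracategories and conceptual completeness of geometric logic*, arXiv:2507.07922.
- [Hin] V. Hinich, *Key lemma and universal localization*, arXiv:2410.19431; see also *Dwyer–Kan localization revisited*, arXiv:1311.4128, 1.3.6.
- [Hoy] M. Hoyois, *Topoi of parametrized objects*, arXiv:1611.02267.
- [HTT] J. Lurie, *Higher Topos Theory*, Princeton, 2009.
- [JM] A. Joyal, I. Moerdijk, *Toposes are cohomologically equivalent to spaces*, Amer. J. Math. 112 (1990).
- [JT] A. Joyal, M. Tierney, *An extension of the Galois theory of Grothendieck*, Mem. Amer. Math. Soc. 309 (1984).
- [Moe] I. Moerdijk, *The classifying topos of a continuous groupoid I*, Trans. Amer. Math. Soc. 310 (1988).
- [MW] L. Martini, S. Wolf, *Internal higher topos theory*, arXiv:2303.06437.
- [MY] C. Mair, L. Ye, *Conceptual completeness and exodromy*, arXiv:2612.03942.
- [Saa] G. Saadia, *Extending conceptual completeness via virtual ultracategories*, arXiv:2506.23935.
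- [SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.
- [Wri] J. Wrigley, *Topoi with enough points and topological groupoids*, arXiv:2408.15848.
- [Yuk] E. Yuksel, *Locales are dense in toposes*, talk at CT2025, Brno.
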